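\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Groups with trivial third dimension subgroup]{Groups with trivial third dimension subgroup and\\ their modular group algebras over arbitrary fields}
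\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passi and Sehgal proved in 1972 that a finite $p$-group with trivial third dimension subgroup is determined by its group algebra over the field of $p$ elements. Margolis and Sakurai asked whether this remains true over every field of characteristic~$p$. We show that it does. The main case is that of the $2$-groups of class two and exponent four. The proof compares the two $\F_p$-structures that two group bases induce on the radical modulo its square, and uses the centrality of squares to control their difference.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{modular isomorphism problem} is the question whether a finite $p$-group can be recovered from its group algebra over a field of characteristic~$p$. In general it cannot: Garc\'ia-Lucas, Margolis and del R\'io \cite{GLMdR22} found counterexamples for $p=2$. Many of the positive results, on the other hand, have been proved for the prime field only. The hypothesis that two group algebras are isomorphic becomes weaker when the field grows, and it is not known whether the answer can depend on the field.

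A basic instance of this gap concerns the groups whose third dimension subgroup $D_3(G)$ is trivial. These are the groups of class at most two whose exponent divides $4$ if $p=2$, and divides $p$ if $p$ is odd. Passi and Sehgal \cite{PS72} solved the problem for them over $\F_p$; see \cite{Sak20} for another proof. Margolis and Sakurai observed that the invariants known over all fields do not cover this class, and asked whether the result holds over every field \cite[Question 2.10]{MS25}. The classical argument does not extend. It only uses the augmentation ideal modulo its cube, and for the dihedral and quaternion groups of order $8$ these quotients become isomorphic over $\F_4$ \cite[Example 2.11]{MS25}. We answer the question affirmatively.

\begin{main}\label{main:A}
Let $G$ be a finite $p$-group with $D_3(G)=1$, let $H$ be a group, and let $\F$ be any field of characteristic~$p$. If $\F G\cong\F H$, then $G\cong H$.

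In particular, finite $2$-groups of class two and exponent four are determined by their group algebras over every field of characteristic~$2$.
\end{main}

The substance of the theorem is the case $p=2$. The class is large: it contains $2^{(2/27+o(1))n^3}$ groups of order $2^n$ \cite{Hig60}, and this is also the order of growth of the number of all groups of order $2^n$ \cite{Sim65}. Over arbitrary fields, positive answers were available for groups with center of index at most $p^2$ \cite{Dre89}, for groups of class two with cyclic center \cite{GLM24,KS26}, and for groups of order dividing $64$ \cite{MS26}. Liu \cite{Liu26} treated the groups with $D_3(G)=1$ over the fields $\F_{p^m}$ with $m$ coprime to $c_G!$, where $c_G$ is the number of connected components of the automorphism group of $\overline{\F}_pG$. For odd primes, see also the recent work of Tuzzolo \cite{Tuz26} on groups with $D_{p+1}(G)=1$.

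The proof of one lemma uses an idea of Margolis and Sakurai \cite{MS24}. In the groups they study, the generators $x,y$ have central squares, and $xy+yx$ is a class sum. They use this in two directions. It allows linear changes of generators, which give their algebra isomorphisms. It also restricts the second-order terms when one group base is expanded in another, a procedure they call \emph{group base approximation}. In our class all squares are central, but the number of generators is unbounded. We compare group bases in a coordinate-free way, and apply the class sum computation to derivations.

The proof has three steps. In Section~\ref{sec:Descent} we attach to two group bases a linear map $c$ that measures the difference between their $\F_p$-structures. By Lang's theorem, it suffices to show that $c$ lies in the identity component of the automorphism group of the squaring map (of the commutator map, if $p$ is odd). In Section~\ref{sec:Approx} we show that $c-1$ is built from very special maps of rank one. In Section~\ref{sec:Connected} we use these maps to deform $c$ to the identity. The first half of Section~\ref{sec:Approx} is valid for all finite $p$-groups.

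\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic~$p$. Group commutators are $[x,y]=x^{-1}y^{-1}xy$, and $\Phi(G)$ is the Frattini subgroup. For a finite $p$-group $G$, the radical $\Delta$ of $kG$ is the augmentation ideal, and the augmentation $\varepsilon$ is the only algebra homomorphism $kG\to k$. The dimension subgroups are $D_n(G)=G\cap(1+\Delta^n)$.

We need the following facts from Jennings' theory \cite{Jen41}. We have $D_2(G)=\Phi(G)$, and $D_2(G)/D_3(G)$ is elementary abelian and central in $G/D_3(G)$. The map $x\mapsto x-1$ induces a $k$-linear injection
\begin{equation}\label{eq:Jennings}
k\otimes_{\F_p} D_n(G)/D_{n+1}(G)\longrightarrow \Delta^n/\Delta^{n+1},
\end{equation}
which is bijective for $n=1$. The orders $|D_n(G):D_{n+1}(G)|$ are determined by the algebra $kG$ \cite[Lemma 14.2.7]{Pas77}.

We write $\cL^\circ$ for the identity component of an algebraic group $\cL$. \emph{Lang's theorem} \cite{Lan56} states that, for a connected linear algebraic group over $k$ that is defined over $\F_p$ with Frobenius map $F$, the map $l\mapsto lF(l)^{-1}$ is surjective.

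For a vector space $V$, a vector $a\in V$ and a functional $\lambda\in V^*$, we write $a\otimes\lambda$ for the map $v\mapsto\lambda(v)a$. The algebra generated by a set of linear maps is the span of their non-empty products. It need not contain $1$.

\section{Comparison of $\F_p$-structures}\label{sec:Descent}

Let $G$ and $H$ be finite $p$-groups that are group bases of the same algebra $\Lambda=kG=kH$. Both lie in $1+\Delta$. Set $V=\Delta/\Delta^2$, and write $\bar x=x-1+\Delta^2$ for $x\in 1+\Delta$. By \eqref{eq:Jennings}, the images $V_G$ and $V_H$ of $G$ and $H$ are two $\F_p$-forms of $V$.

Raising the coefficients with respect to $G$ to the $p$th power is a semilinear ring automorphism of $\Lambda$. It induces a semilinear bijection $\sigma_G$ of $V$ with fixed set $V_G$. Define $\sigma_H$ in the same way, and put
\[
c=\sigma_G\sigma_H^{-1}\in\GL(V).
\]

For the rest of this section assume $D_3(G)=1$. Then $D_3(H)=1$ as well. The Lie commutator of $\Lambda$ induces an alternating map $b\colon V\times V\to\Delta^2/\Delta^3$. For $p=2$, squaring induces a quadratic map $q\colon V\to\Delta^2/\Delta^3$ with polarization $b$. For $x,y\in G$ we have
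\begin{equation}\label{eq:bq}
b(\bar x,\bar y)=[x,y]-1+\Delta^3,\qquad q(\bar x)=x^2-1+\Delta^3.
\end{equation}
Let $W$ be the span of the values of $q$ if $p=2$, and of $b$ if $p$ is odd. The group $\Phi(G)$ is generated by squares in the first case and by commutators in the second. Hence \eqref{eq:Jennings} identifies $W$ with $k\otimes\Phi(G)$, and likewise with $k\otimes\Phi(H)$. Put
\[
\cQ=\begin{cases}
\{\chi\circ q\mid \chi\in W^*\} & (p=2),\\
\{\chi\circ b\mid \chi\in W^*\} & (p\text{ odd}),
\end{cases}
\]
and let $\cL\le\GL(V)$ be the stabilizer of the space of forms $\cQ$. Each $l\in\cL$ determines an element $l_W\in\GL(W)$ with $b(lu,lv)=l_Wb(u,v)$ and, for $p=2$, with $q(lv)=l_Wq(v)$. Since $c$ is induced by a $k$-algebra automorphism of $\Lambda$, it belongs to $\cL$.

\begin{prop}\label{prop:Descent}
If $c\in\cL^\circ$, then $G\cong H$.
\end{prop}

\begin{proof}
The Frobenius map $F(l)=\sigma_Gl\sigma_G^{-1}$ of $\GL(V)$ preserves $\cL$, and hence $\cL^\circ$. By Lang's theorem, $c^{-1}=lF(l)^{-1}$ for some $l\in\cL^\circ$. Then $l\sigma_Gl^{-1}=c^{-1}\sigma_G=\sigma_H$, so $lV_G=V_H$.

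By \eqref{eq:bq}, the map $l_W$ restricts to an isomorphism $\Phi(G)\to\Phi(H)$. Choose a minimal generating set $x_1,\dots,x_d$ of $G$, and elements $y_i\in H$ with $\bar y_i=l\bar x_i$. Our isomorphism sends $[x_i,x_j]$ to $[y_i,y_j]$ and $x_i^p$ to $y_i^p$; for odd $p$ these powers are trivial. A central extension of an elementary abelian group is determined by such commutators and powers, so $G\cong H$.
\end{proof}

\section{Group bases and derivations}\label{sec:Approx}

We now study the map $c$. First we describe it for arbitrary group bases. Then we bring in the central squares.

\subsection{General group bases}
In this subsection $G$ is any finite $p$-group. Let $A$ be the quotient of $\Lambda$ by the ideal generated by all Lie commutators and all $p$th powers of elements of $\Delta$. Then
\[
A=k\bar G=k\bar H,\qquad\text{where }\bar G=G/\Phi(G),\quad \bar H=H/\Phi(H).
\]
The ideal lies in $\Delta^2$ and is stable under derivations, so each derivation of $\Lambda$ induces one of $A$. (This passage to a commutative quotient is familiar from the study of $HH^1(kG)$, cf.\ \cite{LW25}.) For $\lambda\in V^*$, define derivations $\theta_\lambda$ and $\theta'_\lambda$ of $\Lambda$, and thus of $A$, by
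\[
\theta_\lambda(x)=\lambda(\bar x)x\quad(x\in G),\qquad
\theta'_\lambda(y)=\lambda(\bar y)y\quad(y\in H).
\]

The algebra $\Lambda$ is graded by $\bar G$, and every derivation of $\Lambda$ is a sum of homogeneous derivations. A homogeneous derivation of degree $e\in\bar G$ induces on $A$ a derivation of the form $e\theta_\nu$ with $\nu\in V^*$. In this situation we call the map $\bar e\otimes\nu\in\End(V)$ \emph{admissible}. Let $\cD$ be the algebra generated by the admissible maps.

\begin{thm}\label{thm:Approx}
We have $c\in1+\cD$.
\end{thm}

For $y\in\bar H$ and $\lambda\in V^*$, the element $y^{-1}\theta_\lambda(y)$ of $A$ is linear in $\lambda$ and additive in $y$. So there is a unique $M\in A\otimes\End(V)$ with
\[
\lambda(M\bar y)=y^{-1}\theta_\lambda(y)\qquad(y\in\bar H,\ \lambda\in V^*).
\]
This logarithmic Jacobian matrix records the expansion of $H$ in terms of $G$. We apply functionals and derivations of $A$ to $M$ through the first tensor factor. Let $\tau\colon A\to k$ be the coefficient of $1$ with respect to the basis $\bar G$. The second formula below is an instance of the classical fact that the Cartier operator fixes logarithmic differentials.

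\begin{lem}\label{lem:Cartier}
We have $\varepsilon(M)=1$ and $\tau(M)=c$.
\end{lem}

\begin{proof}
Let $y\in\bar H$, $\theta=\theta_\lambda$ and $u=y^{-1}\theta(y)$. The identity $\varepsilon(\theta(s))=\lambda(s+\Delta^2)$ holds for $s=x-1$ with $x\in G$, and hence for all $s\in\Delta$. Thus $\varepsilon(u)=\lambda(\bar y)$, which proves the first claim.

Now let $\lambda(V_G)\subseteq\F_p$; such functionals span $V^*$. Then $\theta^p=\theta$. The operator $\theta+u$ on $A$ is the conjugate of $\theta$ by multiplication with $y$, so $(\theta+u)^p=\theta+u$. Jacobson's formula \cite[Chapter V, \S7]{Jac62} gives $(\theta+u)^p=\theta^p+u^p+\theta^{p-1}(u)$. Therefore
\[
u=u^p+\theta^{p-1}(u).
\]
In $A$ we have $u^p=\varepsilon(u)^p$ and $\tau\circ\theta=0$. It follows that
\[
\tau(u)=\lambda(\bar y)^p=\lambda(\sigma_G\bar y)=\lambda(c\bar y).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:ODE}
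For every $\mu\in V^*$ we have $\theta'_\mu(M)\in(A\otimes\cD)M$.
\end{lem}

\begin{proof}
Decompose the derivation $\theta'=\theta'_\mu$ of $\Lambda$ into homogeneous components. On $A$ this gives $\theta'=\sum_{e\in\bar G}e\theta_{\nu_e}$, where each $n_e=\bar e\otimes\nu_e$ is admissible. Note that $[e\theta_\nu,\theta_\lambda]=-\lambda(\bar e)e\theta_\nu$. Every $y\in\bar H$ is an eigenvector of $\theta'$, so
\[
\theta'\bigl(y^{-1}\theta_\lambda(y)\bigr)
=y^{-1}[\theta',\theta_\lambda](y)
=-\sum_e\lambda(\bar e)\,e\,y^{-1}\theta_{\nu_e}(y)
=-\sum_e e\,\lambda(n_eM\bar y).
\]
This says that $\theta'(M)=-\bigl(\sum_e e\otimes n_e\bigr)M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Approx}]
By Lemma~\ref{lem:ODE} and the Leibniz rule, $\theta'_{\mu_1}\cdots\theta'_{\mu_r}(M)$ lies in $(A\otimes\cD)M$ for all $r\ge1$. As $\varepsilon(M)=1$, each functional
\[
\varepsilon\circ\theta'_{\mu_1}\cdots\theta'_{\mu_r}\qquad(r\ge1)
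\]
sends $M$ into $\cD$. On $y\in\bar H$ this functional takes the value $\mu_1(\bar y)\cdots\mu_r(\bar y)$. Every function on the finite set $V_H$ that vanishes at $0$ is a polynomial without constant term. Hence these functionals span all functionals on $A$ that vanish at $1$. One of the latter is $\tau-\varepsilon$, and so $c-1\in\cD$ by Lemma~\ref{lem:Cartier}.
\end{proof}

\subsection{Central squares}
Assume again that $D_3(G)=1$, so that $\Phi=\Phi(G)$ is central and elementary abelian. Let $R=\{v\in V\mid b(v,V)=0\}$. The next lemma is where the computation from \cite{MS24} enters.

\begin{lem}\label{lem:Admissible}
Let $a\otimes\nu$ be a non-zero admissible map with $a\notin R$. Then $p=2$, and there are $z\in W$ and $\mu\in V^*$ such that
\[
b(a,v)=\mu(v)z\quad(v\in V)\qquad\text{and}\qquad \nu\mu\in\cQ.
\]
\end{lem}

\begin{proof}
We may assume that $a=\bar g$ for a non-central $g\in G$, and that the map comes from a homogeneous derivation $D$ of degree $g\Phi$. For $x\in G$ write $D(x)=\delta(x)gx$ with $\delta(x)\in k\Phi$. Then $\varepsilon(\delta(x))=\nu(\bar x)$. A group is not the union of two proper subgroups, so there is $x_0\in G$ with $\nu(\bar x_0)\ne0$ and $[x_0,g]\ne1$. The element $\delta(x_0)$ is a unit. By the Leibniz rule,
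\begin{equation}\label{eq:Power}
D(x^p)=\delta(x)\bigl(1+[x,g]+\dots+[x,g]^{p-1}\bigr)gx^p\qquad(x\in G).
\end{equation}
For odd $p$ the left side is $D(1)=0$, while the right side is non-zero for $x=x_0$. Hence $p=2$.

Derivations preserve the center, so $D(w)$ is central for all $w\in\Phi$. For $u\in k\Phi$, the element $ug$ is central if and only if $u(1+[g,y])=0$ for all $y\in G$. Put $z_0=[x_0,g]$. Applying this criterion to $D(x_0^2)$ and using \eqref{eq:Power}, we get $(1+z_0)(1+[g,y])=0$, that is, $[g,y]\in\langle z_0\rangle$ for all $y$. Thus $[g,y]=z_0^{\mu(\bar y)}$ for a functional $\mu$ with $\mu(V_G)=\F_2$. This gives the first assertion, with $z=z_0-1+\Delta^3$.

The annihilator of $1+z_0$ in $k\Phi$ is $(1+z_0)k\Phi$. So for $w\in\Phi$ we can write
\[
D(w)w^{-1}=\kappa(w)(1+z_0)g,
\]
where $\kappa(w)\in k\Phi$ is unique modulo $1+z_0$. The left side is additive in $w$. Hence $\chi=\varepsilon\circ\kappa$ is a homomorphism $\Phi\to k$, which we regard as an element of $W^*$. By \eqref{eq:Power} we have $\chi(x^2)=\nu(\bar x)\mu(\bar x)$ for all $x\in G$. The quadratic forms $\chi\circ q$ and $\nu\mu$ therefore agree on $V_G$. In particular they agree on a basis of $V$ and on all sums of two basis vectors, so they are equal.
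\end{proof}

\section{Deformation to the identity}\label{sec:Connected}

Up to the proof of Theorem~\ref{main:A}, this section is linear algebra in characteristic~$2$. Let $q\colon V\to W$ be any quadratic map of finite-dimensional $k$-spaces whose values span $W$. Define $b$, $R$, $\cQ$ and $\cL$ as before. Orthogonality refers to $b$, and $\rad U=U\cap U^\perp$ for a subspace $U$.

For every line $\zeta\subseteq W$ fix a generator $z_\zeta$, and put
\[
V_\zeta=\{a\in V\mid b(a,V)\subseteq\zeta\}.
\]
For $a\in V_\zeta$ define $a^*\in V^*$ by $b(a,v)=a^*(v)z_\zeta$. The map $a\mapsto a^*$ is linear with kernel $R$. A non-zero map $a\otimes\lambda$ is called \emph{elementary} if either $a\in R$, or $a\in V_\zeta\smallsetminus R$ for some $\zeta$ and $\lambda a^*\in\cQ$. Let $\cE$ be the algebra generated by the elementary maps.

\begin{thm}\label{thm:Connected}
We have $\cL\cap(1+\cE)\subseteq\cL^\circ$.
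\end{thm}

The deformation will come from the following lemma. For $Q=\chi\circ q$ and $n\in\End(V)$, let $\partial_nQ$ be the quadratic form $v\mapsto\chi b(v,nv)$. Put
\[
\fl=\{n\in\End(V)\mid\partial_n\cQ\subseteq\cQ\}.
\]
This is a subspace, and it contains all elementary maps.

\begin{lem}\label{lem:Path}
Let $l=1+n+m\in\cL$. Suppose that $n\in\fl$, that $b(nV,mV)=0$, and that $Q\circ m\in\cQ$ for all $Q\in\cQ$. Then $l\in\cL^\circ$.
\end{lem}

\begin{proof}
Set $l_t=1+tn+t^2m$ for $t\in k$. For $Q\in\cQ$ we have
\[
Q\circ l_t=Q+t\,\partial_nQ+t^2(\partial_mQ+Q\circ n)+t^4\,Q\circ m.
\]
The case $t=1$ shows that $\partial_mQ+Q\circ n\in\cQ$. So $l_t\in\cL$ whenever $l_t$ is invertible. The values of $t$ for which this happens form a connected open subset of the affine line, which contains $0$ and $1$.
\end{proof}

\subsection{Elementary maps}
The spaces $V_\zeta$ for distinct lines are orthogonal. Call $\zeta$ \emph{active} if $b(V_\zeta,V_\zeta)\ne0$. There are only finitely many active lines, as each contributes a non-degenerate plane and these planes are mutually orthogonal.

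An elementary map $a\otimes\lambda$ is \emph{inert} if $a$ is orthogonal to every $V_\zeta$. Otherwise $a\in V_\zeta\smallsetminus\rad V_\zeta$ for a unique active line $\zeta$, and we say that the map has \emph{type} $\zeta$.

\begin{lem}\label{lem:Pairs}
Let $a\otimes\lambda$ be elementary with $a\in V_\zeta\smallsetminus R$, and let $e\in V$ satisfy $\dim b(e,V)\le1$.
\begin{enumerate}
\item If $b(a,e)=0$ and $\lambda(e)\ne0$, then $e\notin R$, and $a^*$ and $e^*$ are proportional.
\item If $b(a,e)\ne0$, then $e\in V_\zeta$ and $\lambda\in\langle a^*,e^*\rangle$. If moreover $\lambda\notin\langle a^*\rangle$, then $V_\zeta=\langle a,e\rangle\oplus R$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda a^*=\chi\circ q$. Polarizing gives
\begin{equation}\label{eq:Polar}
\lambda(v)a^*+a^*(v)\lambda=\chi b(v,-)\qquad(v\in V).
\end{equation}
For $v=e$ the right side is zero if $e\in R$, and a multiple of $e^*$ otherwise. This proves (1) and the first part of (2).

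Suppose that $\lambda=\alpha a^*+\beta e^*$ with $\beta\ne0$. Then $\lambda(a)\ne0$, and \eqref{eq:Polar} for $v=a$ gives $\chi(z_\zeta)=\lambda(a)\ne0$. If $v\in V_\zeta$ is orthogonal to $a$ and $e$, then \eqref{eq:Polar} gives $\chi(z_\zeta)v^*=0$, so $v\in R$. Since $V_\zeta$ is the direct sum of $\langle a,e\rangle$ and its orthogonal complement in $V_\zeta$, the claim follows.
\end{proof}

Let $\fn\subseteq\fl$ be the span of the inert maps, and let $\cE_\zeta$ be the algebra generated by the maps of type $\zeta$.

\begin{lem}\label{lem:Structure}
We have $\cE=\fn+\sum_\zeta\cE_\zeta$, where $\zeta$ runs over the active lines. If $\zeta$ is active and $a\otimes\lambda$ is elementary with $\lambda(V_\zeta)\ne0$, then $a\in R$ or the map has type $\zeta$. In particular,
\[
\fn V_\zeta\subseteq R,\qquad \cE_{\zeta'}V_\zeta=0\quad(\zeta'\ne\zeta),\qquad \cE V_\zeta\subseteq V_\zeta.
\]
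\end{lem}

\begin{proof}
Consider a non-zero product $(a_1\otimes\lambda_1)(a_2\otimes\lambda_2)=\lambda_1(a_2)\,a_1\otimes\lambda_2$ of elementary maps with $b(a_1,a_2)=0$. It is again elementary. This is clear if $a_1\in R$, and follows from Lemma~\ref{lem:Pairs}(1) otherwise. So any non-zero product of elementary maps can be shortened until it has one factor, or until no two consecutive vectors $a_i$ are orthogonal. In the second case all factors have the same type. This proves the first claim.

For the second, note that $V_\zeta$ is spanned by the vectors outside its radical. Hence $\lambda(e)\ne0$ for some $e\in V_\zeta\smallsetminus\rad V_\zeta$. If $a\notin R$, then either $b(a,e)\ne0$, or $a^\perp=e^\perp$ by Lemma~\ref{lem:Pairs}(1). In both cases $a$ is not orthogonal to $V_\zeta$, so the map has type $\zeta$.
\end{proof}

We divide the active lines into two kinds. Call $\zeta$ \emph{planar} if some map $a\otimes\lambda$ of type $\zeta$ has $\lambda\notin\langle a^*\rangle$, and \emph{symplectic} otherwise. Let
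\[
X_0=\{\lambda\in V^*\mid\lambda^2\in\cQ\},\qquad U_\zeta=\{a\in V_\zeta\mid a^*\in X_0\}.
\]
These are subspaces because $k$ is perfect. If $\zeta$ is symplectic, every map of type $\zeta$ is a multiple of $a\otimes a^*$ with $a\in U_\zeta$. Hence
\begin{equation}\label{eq:Sympl}
\cE_\zeta\subseteq\langle\, a\otimes e^*\mid a,e\in U_\zeta\,\rangle\qquad(\zeta\text{ symplectic}).
\end{equation}
If $\zeta$ is planar, then Lemma~\ref{lem:Pairs}(2) shows that $\dim V_\zeta/R=2$ and that
\begin{equation}\label{eq:Planar}
\cE_\zeta\subseteq\langle\, a\otimes e^*\mid a,e\in V_\zeta\,\rangle\qquad(\zeta\text{ planar}).
\end{equation}

\subsection{Planar and symplectic lines}
The planar parts of an element of $\cL$ already lie in $\fl$.

\begin{lem}\label{lem:Planar}
Let $l=1+n_0+\sum_\zeta n_\zeta\in\cL$ with $n_0\in\fn$ and $n_\zeta\in\cE_\zeta$. Then $n_\zeta\in\fl$ for every planar line $\zeta$.
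\end{lem}

\begin{proof}
We have $V=V_\zeta+V_\zeta^\perp$ and $\rad V_\zeta=R$. So we may identify $P=V/V_\zeta^\perp$ with $V_\zeta/R$, and $P^*$ with $\{a^*\mid a\in V_\zeta\}$. The form $b$ on $V_\zeta$ induces a non-degenerate alternating form $\omega$ on $P$. Let $\cQ_P$ be the space of forms in $\cQ$ that factor through $P$. It contains a product of two independent linear forms, because $\zeta$ is planar.

For $r\in\End(P)$ let $f_r$ be the quadratic form $v\mapsto\omega(v,rv)$ on $P$. The linear map $r\mapsto f_r$ has the scalars as its kernel. By \eqref{eq:Planar}, the map $n_\zeta$ induces some $r\in\End(P)$, and $\partial_{n_\zeta}(\chi\circ q)=\chi(z_\zeta)f_r$. It therefore suffices to prove that $f_r\in\cQ_P$. By Lemma~\ref{lem:Structure}, the map $l$ stabilizes $V_\zeta$, hence also $V_\zeta^\perp$, and acts on $P$ as $1+r$. So $1+r$ stabilizes $\cQ_P$.

If $\dim\cQ_P=3$, there is nothing to prove.

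If $\dim\cQ_P=1$, then $\{s\in\End(P)\mid f_s\in\cQ_P\}$ is two-dimensional and contains $1$. By the Cayley--Hamilton theorem it is a subalgebra. It contains the maps induced by all elementary maps of type $\zeta$, and hence it contains $r$.

Let $\dim\cQ_P=2$. Then the squares in $\cQ_P$ form a line, and
\[
\cQ_P=\langle\,\xi^2,\ \xi\eta+\beta\eta^2\,\rangle
\]
for a basis $\xi,\eta$ of $P^*$ and some $\beta\in k$. The line of squares is stable, so
\[
\xi\circ(1+r)=\alpha\xi,\qquad \eta\circ(1+r)=\gamma\xi+\delta\eta
\]
with $\alpha\delta\ne0$. Modulo $\xi^2$, the second generator is sent to $\alpha\delta\,\xi\eta+\beta\delta^2\eta^2$. This forces $\beta(\alpha+\delta)=0$. Now $f_r=f_{1+r}$ is a multiple of $\gamma\xi^2+(\alpha+\delta)\xi\eta$, which lies in $\cQ_P$ both when $\beta=0$ and when $\alpha=\delta$.
\end{proof}

For the symplectic lines we use the usual proof of Witt's theorem. We recall it because our spaces may be degenerate.

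\begin{lem}\label{lem:Witt}
Let $U$ carry an alternating form $\omega$, let $S\subseteq U$ be a non-degenerate subspace, and let $\iota\colon S\to U$ be an isometric embedding. Then there is a product $s$ of transvections $v\mapsto v+t\omega(a,v)a$, with $a\in U$ and $t\in k$, such that $s\circ\iota$ is the inclusion.
\end{lem}

\begin{proof}
If $\omega(u,v)\ne0$, then a transvection along $u+v$ sends $u$ to $v$. Assume $S\ne0$, and take $e,f\in S$ with $\omega(e,f)=1$. Some vector is orthogonal to neither $e$ nor $\iota e$, so after two transvections we may assume $\iota e=e$. A transvection along $e$ allows us to add $e$ to $\iota f$, so we may also assume $\omega(f,\iota f)\ne0$. Then a transvection along $f+\iota f$ fixes $e$ and sends $\iota f$ to $f$. Now apply induction in $\langle e,f\rangle^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Connected}]
Let $l\in\cL\cap(1+\cE)$. For each symplectic line $\zeta$ choose a complement $S_\zeta$ to $\rad U_\zeta$ in $U_\zeta$. We first arrange that $l$ acts on every $S_\zeta$ as a scalar.

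By Lemma~\ref{lem:Structure}, $l$ stabilizes $V_\zeta$. As $\zeta$ is active, $l_Wz_\zeta=\alpha_\zeta^2z_\zeta$ for some $\alpha_\zeta\in k^\times$. It follows that $(la)^*\circ l=\alpha_\zeta^2a^*$ for $a\in V_\zeta$. Since $\cL$ stabilizes $X_0$, the map $l$ stabilizes $U_\zeta$. So $\alpha_\zeta^{-1}l$ restricts to an isometric embedding $S_\zeta\to U_\zeta$.

For $a\in U_\zeta$ and $t\in k$, the transvection $s=1+t\,a\otimes a^*$ lies in $1+\cE$, and
\[
Q\circ s=Q+\bigl(t\chi(z_\zeta)+t^2Q(a)\bigr)(a^*)^2\in\cQ\qquad(Q=\chi\circ q).
\]
Letting $t$ vary, we see that $s\in\cL^\circ$. Moreover, $s$ fixes $V_{\zeta'}$ pointwise for $\zeta'\ne\zeta$. We may multiply $l$ by such transvections. By Lemma~\ref{lem:Witt} we may thus assume that $l$ acts on each $S_\zeta$ as the scalar $\alpha_\zeta$.

Let $K$ be the orthogonal complement of the sum of the $S_\zeta$. Then $V=\bigoplus_\zeta S_\zeta\oplus K$, and $l$ stabilizes $K$. Denote the projections by $\pi_\zeta$ and $\pi$. Write $l=1+n_0+\sum_\zeta n_\zeta$ as in Lemma~\ref{lem:Structure}. For planar $\zeta$ we have $\pi n_\zeta\pi=n_\zeta$ by \eqref{eq:Planar}. Hence $l=1+n+m$ with
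\[
n=\sum_{\zeta\text{ symplectic}}(\alpha_\zeta-1)\pi_\zeta+\pi n_0\pi+\sum_{\zeta\text{ planar}}n_\zeta,
\qquad
m=\sum_{\zeta\text{ symplectic}}\pi n_\zeta\pi.
\]
We check the three hypotheses of Lemma~\ref{lem:Path}.

First, $\pi_\zeta\in\fl$, since $b(v,\pi_\zeta v)=b(\pi_\zeta v,\pi_\zeta v)=0$. If $a\otimes\lambda$ is inert, then $\pi a=a$. If in addition $a\notin R$, then $\lambda\circ\pi=\lambda$ by Lemma~\ref{lem:Structure}. Therefore $\pi n_0\pi\in\fn$. Together with Lemma~\ref{lem:Planar}, this gives $n\in\fl$.

Next, for symplectic $\zeta$ and $a,e\in U_\zeta$ we have $\pi(a\otimes e^*)\pi=\pi a\otimes(\pi e)^*$, and $\pi U_\zeta=\rad U_\zeta$. By \eqref{eq:Sympl} we can write $m=\sum_ia_i\otimes\lambda_i$, where $\lambda_i\in X_0$ and each $a_i$ lies in $\rad U_\zeta$ for some symplectic $\zeta$. The vectors $a_i$ are mutually orthogonal, so
\[
Q\circ m=\sum_iQ(a_i)\lambda_i^2\in\cQ\qquad(Q\in\cQ).
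\]

Finally, each $a_i$ is orthogonal to all the spaces $S_\zeta$, to the images of all inert maps, and to $V_\zeta$ for every planar $\zeta$. Hence $b(nV,mV)=0$, and Lemma~\ref{lem:Path} gives $l\in\cL^\circ$.
\end{proof}

We can now assemble the three steps.

\begin{proof}[Proof of Theorem~\ref{main:A}]
Let $k$ be an algebraic closure of $\F$. Then $kG\cong kH$, so $H$ is a $p$-group of the same order as $G$, and we may assume $kG=kH$. By Proposition~\ref{prop:Descent}, it suffices to show that $c\in\cL^\circ$. Theorem~\ref{thm:Approx} gives $c\in\cL\cap(1+\cD)$.

If $p=2$, then every non-zero admissible map is elementary by Lemma~\ref{lem:Admissible}. So $\cD\subseteq\cE$, and Theorem~\ref{thm:Connected} applies.

If $p$ is odd, then $(c-1)V\subseteq R$ by Lemma~\ref{lem:Admissible}. All the maps $1+t(c-1)$ preserve $b$, and the invertible ones connect $1$ to $c$ inside $\cL$.
\end{proof}

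Block theory works over large fields, so the theorem of Passi and Sehgal does not apply there directly. Theorem~\ref{main:A} does, and gives a case of the blockwise problem studied in \cite{NS18}.

\begin{cor}
Let two nilpotent blocks of finite groups over $k$ have defect groups $P$ and $P'$, with $D_3(P)=1$. If the blocks are Morita equivalent over $k$, then $P\cong P'$.
\end{cor}

\begin{proof}
By Puig's theorem \cite{Pui88}, the blocks are matrix algebras over $kP$ and $kP'$. These two algebras are basic and Morita equivalent, hence isomorphic.
\end{proof}

\begin{rmk}
The group $\cL$ is not connected in general. For the dihedral group of order $8$ we have $\cQ=\langle\xi\eta\rangle$, and $\cL$ is the group of monomial $2\times2$ matrices. The quaternion group corresponds to the non-identity component, which explains the coincidence over $\F_4$ mentioned in the introduction. Here $\cE$ consists of the diagonal matrices, so Theorem~\ref{thm:Approx} rules that component out.
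\end{rmk}

\begin{rmk}
Over $\F_2$, Sandling \cite{San89} solved the problem for the larger class of all $2$-groups with central squares. We do not obtain this result over arbitrary fields. For such groups one would have to replace $\cL$ by a group that also respects the higher power maps, and Theorem~\ref{thm:Connected} does not cover that group. Theorem~\ref{thm:Approx}, however, remains available for every finite $p$-group.
\end{rmk}

\end{document}
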